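\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\lg{{\rm lg}}

\title{Gates for parabolic subgroups in Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We show that the standard parabolic subgroups of an Artin group are all gated, and not merely convex, if and only if the Coxeter graph has no full subgraph of type $\mathbb A_3$, $\mathbb B_3$ or $\mathbb H_3$. In a braid group even a cyclic standard parabolic subgroup can fail to be gated, which disproves a conjecture of Stallings.
\end{abstract}

\maketitle

\section{Introduction}

Let $(m_{s,t})_{s,t\in S}$ be a Coxeter matrix on a finite set $S$. Its \emph{Coxeter graph} $\Gamma$ has vertex set $S$, and an edge labelled $m_{s,t}$ between $s$ and $t$ whenever $m_{s,t}\ge 3$. Write $\Pi(a,b:m)$ for the alternating word with $m$ letters $aba\cdots$. The \emph{Artin group} $A$ of $\Gamma$ has generating set $\Sigma=\{\sigma_s\mid s\in S\}$ and relations
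\[
\Pi(\sigma_s,\sigma_t:m_{s,t})=\Pi(\sigma_t,\sigma_s:m_{s,t})\qquad (s\ne t,\ m_{s,t}\ne\infty)\,.
\]
Adding the relations $\sigma_s^2=1$ gives the \emph{Coxeter group} $W$, whose generators we identify with the elements of $S$. The graph $\mathbb A_{n-1}$ gives the braid group $\mathcal B_n$, with generators $\sigma_1,\dots,\sigma_{n-1}$.

The generators indexed by a subset $T$ of $S$ generate the \emph{standard parabolic subgroups} $A_T$ and $W_T$. Van der Lek \cite{Lek} showed that $A_T$ is the Artin group of the full subgraph $\Gamma_T$ on $T$. A conjugate of some $A_T$ is called a \emph{parabolic subgroup}.

An \emph{expression} for a group element $g$ is a word in the generators and their inverses representing $g$. A shortest expression is a \emph{geodesic}, its length is denoted by $\lg(g)$, and $d(g,h)=\lg(g^{-1}h)$ is the word metric. Our starting point is the following.

\begin{theorem}[Charney, Paris \cite{ChaPar}]\label{convex}
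Every standard parabolic subgroup $A_T$ is convex: a geodesic for an element of $A_T$ contains only letters $\sigma_s^{\pm1}$ with $s\in T$.
\end{theorem}

For Coxeter groups, convexity is a consequence of a much more precise property. Call a subgroup $H$ \emph{gated} if each coset $Hg$ contains an element $g_0$ such that
\[
\lg(\alpha g_0)=\lg(\alpha)+\lg(g_0)\quad\text{for all }\alpha\in H\,.
\]
In the Cayley graph this says that one point of $H$, the \emph{gate} $gg_0^{-1}$, lies on a shortest path from $g$ to every point of $H$ (see \cite{DreSch}). Passing through the gate, we get
\begin{equation}\label{detour}
d(\alpha,g)+d(g,\beta)\ge d(\alpha,\beta)+2\,d(g,H)\quad\text{for all }\alpha,\beta\in H\,.
\end{equation}
Thus convexity says that a detour outside $H$ has a positive cost, while \eqref{detour} says that it costs at least twice its depth.

\begin{theorem}[Bourbaki \cite{Bourb}]
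Every standard parabolic subgroup of a Coxeter group is gated.
\end{theorem}

We determine exactly the Artin groups for which Theorem \ref{convex} can be strengthened in this way. Following \cite{Charn}, we call $\Gamma$ \emph{locally reducible} if it has no full subgraph of type $\mathbb A_3$, $\mathbb B_3$ or $\mathbb H_3$, that is, no vertices $a,b,c$ with $m_{a,c}=2$, $m_{a,b}=3$ and $m_{b,c}\in\{3,4,5\}$. This class contains all two-dimensional Artin groups (in particular those of large type) and all even Artin groups (in particular the right-angled ones).

\begin{theorem}\label{main}
Let $\Gamma$ be a Coxeter graph and let $A$ be its Artin group. Then $A_T$ is gated for every $T\subset S$ if and only if $\Gamma$ is locally reducible.
\end{theorem}

Gates control the non-standard parabolic subgroups too, and they carry the classical recursion for the growth series of $W$ over to $A$. Set $G_T(z)=\sum_{\alpha\in A_T}z^{\lg(\alpha)}$.

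\begin{corollary}\label{cor}
Let $\Gamma$ be locally reducible.
\begin{enumerate}
\item A geodesic path whose endpoints are within $r$ of $A_T$ stays within $2r$ of $A_T$. Every parabolic subgroup $gA_Tg^{-1}$ is quasiconvex, with constant $3\,\lg(g)$.
\item The series $G_S(z)$ is rational. If $W$ is infinite, then
\[
\sum_{T\subset S}\frac{(-1)^{|T|}}{G_T(z)}=0\,.
\]
\end{enumerate}
\end{corollary}

The subgroups which we use for the ``only if'' part of Theorem \ref{main} have rank two. In rank one the question is an old one. Indeed, $\langle\sigma\rangle$ is gated if and only if no function $n\mapsto\lg(\sigma^ng)$ has a local maximum. For braid groups this is equivalent to a conjecture of Stallings \cite[Problem 1.8]{Kirby}: if a geodesic braid word ends with a letter $\sigma$, then it remains geodesic when $\sigma$ is appended. The conjecture is known for $\mathcal B_3$ and for homogeneous braids (see \cite{AleMam}), and Theorem \ref{main} proves its analogue for all locally reducible Artin groups. Nevertheless, it is false.

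\begin{theorem}\label{stallings}
For every sufficiently large $n$ there are a standard generator $\sigma$ of $\mathcal B_n$ and a word $w$ such that $w\sigma$ is geodesic and $w\sigma\sigma$ is not. In particular, $\langle\sigma\rangle$ is not gated in $\mathcal B_n$.
\end{theorem}

Our examples have very many strands, and we do not know the least possible $n$.

The retraction $A\to A_T$ behind Theorem \ref{convex} was developed further by Blufstein and Paris \cite{BluPar} and by Digne, Godelle and Michel \cite{DGM}. The latter obtain a version of convexity for conjugacy classes, and a transversal for the cosets of $A_T$, but lengths do not add along that transversal. A proof that intersections of parabolic subgroups are parabolic has recently been announced in \cite{OpenAI}. For Garside groups, shortest coset representatives with respect to the simple elements are studied in \cite{AntPar}. None of these results is needed here.

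The work closest to Theorem \ref{main} is on rewriting. Mairesse and Math\'eus \cite{MaiMat} described the geodesics in rank two, and we rely on their description. Holt and Rees \cite{HolRee} treated large type, and their method was extended in \cite{BCM,BCHMR} to graphs without $\mathbb A_3$ or $\mathbb B_3$. One by-product of our proof, that geodesics for the same element are connected by two-generator moves, is already in \cite{BCHMR}. Divisors in two-generator subgroups of large type groups were studied by Ciobanu, Holt and Rees \cite{CHR}. We regard the gate property for large type and $|T|\le2$ as implicit in \cite{HolRee,CHR}, and it is well known for right-angled groups. Our argument does not use these rewriting systems. It adapts to words with both signs the induction which Garside \cite{Gars} and Brieskorn and Saito \cite{BriSai} applied to positive words, with syllables in the role of letters.

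In the proof of Theorem \ref{stallings} we count crossings after erasing strands, as in \cite{ChaPar,AleMam}, and we give weights to strands by cabling, a device which appears in \cite{PatRaz} and in \cite{Vern}.

\section{The proofs}

\noindent
We begin with braids. The proof of Theorem \ref{stallings} requires only standard facts on pure braid groups \cite{Birman}, and can be read independently of the rest of the section. The idea is to build a braid having two competing diagrams, one of which absorbs a large power of $\sigma$, in such a way that no compromise between them is efficient.

We number strands by their initial positions. For a braid word $w$, we denote by $w_{ij}$ the number of crossings between the strands $i$ and $j$. The corresponding signed count depends only on the braid, and its absolute value is at most $w_{ij}$. We write $\Delta$ for the half twist on all strands. The letter $C$ denotes constants, possibly different at each occurrence, which do not depend on the words under consideration or on the integers $m,m',n,N$ below.

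\begin{lemma}\label{flip}
Let $w$ be an expression for $\xi\in\mathcal B_n$, and let $k$ be the signed number of crossings between the strands $1$ and $2$. Then $\xi\Delta^{-k}$ has an expression $w'$ with $w'_{12}=0$ and $w'_{ij}=w_{ij}+w_{12}$ for all other pairs.
\end{lemma}

\begin{proof}
Write each letter $\sigma_i^\varepsilon$ at which $1$ and $2$ cross as $(\sigma_i^\varepsilon\Delta^{-\varepsilon})\Delta^\varepsilon$. The first factor has an expression in which these two strands do not cross and every other pair crosses once. Now push the factors $\Delta^\varepsilon$ to the right, using $\Delta^\varepsilon\sigma_j=\sigma_{n-j}\Delta^\varepsilon$. Each letter remains a crossing of the same two strands.
\end{proof}

View a braid as a motion of the points $1,\dots,n$ in $\mathbb C$, a crossing being a coincidence of real parts. If $w_{12}=0$, we can realize $w$ with the first two points at rest. The other points move in $\Omega=\mathbb C\setminus\{1,2\}$, and a crossing with the strand $i\in\{1,2\}$ is a passage through one of the two vertical rays issuing from $i$. The universal cover $U$ of $\Omega$ is a plane. The four rays lift to disjoint lines, which cut $U$ into \emph{regions}. The dual graph is a tree $\mathcal T$, whose edges have \emph{type} $1$ or $2$ according to the ray they come from. Fix a region $o$ over the half-plane ${\rm Re}\,z>2$.

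The pure braid group on three strands is $F\times\langle\Delta^2\rangle$, where $F=\pi_1(\Omega,3)$ is free on $\sigma_2^2$ and
\[
\eta=\sigma_2\sigma_1^2\sigma_2=\Delta^2\sigma_1^{-2}\,.
\]
The loop $\eta$ encircles both punctures. It translates an axis of $\mathcal T$ through $o$ by four edges, two of each type. Fix $y\in F\setminus\langle\eta\rangle$. Since $\langle\eta\rangle$ is a free factor of $F$, the axes of $\eta$ and $y\eta y^{-1}$ have bounded intersection. Therefore
\begin{equation}\label{tree}
\text{the segment }[o,\eta^my\eta^{-m'}o]\text{ has at least }2|m|+2|m'|-C\text{ edges of each type.}
\end{equation}

\begin{lemma}\label{three}
Fix a pure braid $y\in\mathcal B_3$ which does not commute with $\sigma_1^2$. Then every expression $w$ for $\sigma_1^{-m}y\sigma_1^{m'}$ satisfies
\[
w_{12}+w_{i3}\ge|m|+|m'|-C\qquad(i=1,2)\,.
\]
\end{lemma}

\begin{proof}
After adding at most one letter at each end of $w$, we may assume that $m$ and $m'$ are even. The component $y_0$ of $y$ in $F$ is not a power of $\eta$. Lemma \ref{flip} turns $w$ into an expression $w'$ for $\eta^{m/2}y_0\eta^{-m'/2}$ with $w'_{12}=0$ and $w'_{i3}=w_{12}+w_{i3}$. Apply \eqref{tree} to the lift of its third strand.
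\end{proof}

Conjugating by $\Delta$, we get the same statement for $\sigma_2$ and the pair of strands $2,3$. From now on we set $\alpha=\eta\sigma_2^2$.

\begin{lemma}\label{four}
Let $v\ne0$. Then every expression $w$ for
$\xi=(\sigma_1\sigma_3)^{-2N}\alpha\,\sigma_3^{2v}\alpha\,(\sigma_1\sigma_3)^{2N}\in\mathcal B_4$ satisfies
\[
4w_{12}+w_{13}+w_{23}+w_{14}+w_{24}\ge16N-C\,.
\]
\end{lemma}

\begin{proof}
The signed number of crossings between $1$ and $2$ is zero, so by Lemma \ref{flip} we may assume that $w_{12}=0$. Set $g=\eta^N\alpha\eta^{-N}\in F$, so that
\[
\xi=\sigma_3^{-2N}\,g\,\sigma_3^{2v}\,g\,\sigma_3^{2N}\,.
\]
This gives a model motion for $\xi$ in which only the third point moves. It follows the loop $g$ inside $\Omega'=\Omega\cap\{{\rm Re}\,z<7/2\}$, and it realizes $\sigma_3^2$ by the circle of radius $1$ about $4$. The preimage $U'$ of $\Omega'$ in $U$ is connected and simply connected, and contains no lift of $4$.

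Let $p,q$ be the lifts of $3,4$ in $o$. Lift the third and fourth strands of the model, starting from $p$ and $gq$ respectively. The fourth stays at $gq$. The circles coming from $\sigma_3^{\pm2N}$ can be contracted in the regions $o$ and $g^2o$, which do not contain $gq$. Apart from these, the third strand goes from $p$ to $gp$ in $U'$, turns $v$ times around $gq$, and goes on to $g^2p$ in $U'$. Let $M$ be the space of ordered pairs of distinct points of $U$. The inclusion of $(U\setminus\{gq\})\times\{gq\}$ in $M$ is a homotopy equivalence. Hence the lifted motion is not homotopic in $M$, relative to endpoints, to a motion $(\gamma,gq)$ with $\gamma$ a path in $U'$.

The fundamental group of the space of ordered pairs of distinct points of $\Omega$ embeds in $\mathcal B_4$. So the motion given by $w$ is homotopic to the model in that space, and its lift $(\gamma_3,\gamma_4)$ is homotopic in $M$ to the lifted model.

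Suppose that $\gamma_3$ and $\gamma_4$ visit no common region. Then they trace disjoint subtrees of $\mathcal T$, and one of the lines separates them. The half-plane containing $\gamma_3$ contains a path $\gamma$ from $p$ to $g^2p$ lying in $U'$, obtained by following the segment $[o,g^2o]$. Deforming $\gamma_3$ to $\gamma$ in this half-plane and contracting $\gamma_4$ in the other, we get a contradiction.

So both paths visit some region $r$. The total number of lines that they cross is at least
\[
d_{\mathcal T}(o,r)+d_{\mathcal T}(r,g^2o)+2d_{\mathcal T}(go,r)\ge d_{\mathcal T}(o,go)+d_{\mathcal T}(go,g^2o)\,,
\]
which is at least $16N-C$ by \eqref{tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stallings}]
Let $N$ be a large even integer. Consider the following pure braids in $\mathcal B_6$:
\begin{gather*}
\beta=\sigma_3^2\cdot\sigma_3\sigma_4^2\sigma_3\cdot\sigma_3\sigma_4\sigma_5^2\sigma_4\sigma_3\,,\qquad
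\tau=\sigma_1^2\cdot\sigma_3\sigma_4\sigma_5^2\sigma_4\sigma_3\cdot\sigma_4\sigma_5^2\sigma_4\cdot\sigma_5^2\,,\\
x=\tau^{-N}\alpha\beta\alpha\,\tau^N\,.
\end{gather*}
Thus $\tau$ is the product of the full twists on $\{1,2\}$ and on $\{3,4,5,6\}$. Let $i\in\{1,2\}$, let $s,s'$ be distinct elements of $\{4,5,6\}$, and set $v=7-s$. Keeping only the indicated strands of $x$, we obtain:
\begin{itemize}
\item[(a)] on $\{1,2,3,s\}$, the braid $\xi$ of Lemma \ref{four};
\item[(b)] on $\{i,3,s\}$, the braid $\sigma_2^{-2N}\sigma_1^{2i}\sigma_2^{2v}\sigma_1^{2i}\sigma_2^{2N}$;
\item[(c)] on $\{1,3,s,s'\}$, the braid $D^{-N}\sigma_1^2\beta'\sigma_1^2D^N$, where $D=(\sigma_2\sigma_3)^3$ and $\beta'=\sigma_2^{2j}(\sigma_2\sigma_3^2\sigma_2)^{j'}$ for some $j,j'\in\{1,2\}$.
\end{itemize}
The squares of two adjacent generators generate a free group of rank two. In particular, $\sigma_1^{2i}\sigma_2^{2v}\sigma_1^{2i}$ does not commute with $\sigma_2^2$, and $\beta'$ does not commute with $\sigma_3^2$.

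Give the six strands the weights $(k_1,\dots,k_6)=(36,36,9,8,1,1)$, and set
\[
\|w\|=\sum_{1\le i<j\le6}k_ik_jw_{ij}\,.
\]

{\bf Claim 1.}
{\it If $n$ is even, every expression $w$ for $\sigma_5^nx$ satisfies $\|w\|\ge5472N-C$.}

{\it Proof of Claim 1.}
The factor $\sigma_5^n$ does not affect (a) or (b). Set $X_s=w_{1s}+w_{2s}$, $Y_s=4w_{12}+X_3+X_s$, and
\[
R=72w_{34}+9w_{35}+9w_{36}+8w_{45}+8w_{46}+w_{56}\,.
\]
Lemma \ref{four} gives $Y_s\ge16N-C$ for $s=4,5,6$. Hence
\begin{equation}\label{norm}
\|w\|=36(7Y_4+Y_5+Y_6)+36X_4+R\ge5184N+36X_4+R-C\,.
\end{equation}
Lemma \ref{three}, applied to (b), gives $w_{34}+w_{i4}\ge4N-C$ for $i=1,2$. So $36X_4+R\ge36(X_4+2w_{34})\ge288N-C$, and the claim follows.

For a pure braid $\zeta\in\mathcal B_6$, let $\zeta^+\in\mathcal B_7$ be obtained by adding a strand, the \emph{wall}, which starts and ends between the strands $2$ and $3$ and lies in front of all the others. We label the wall by $0$ and keep the other labels. For an expression $w$ for $\zeta^+$ we define $\|w\|$ as before, ignoring the wall, and we set $b(w)=\sum_{i=1}^6k_iw_{0i}$. Each $w_{0i}$ is even, hence so is $b(w)$.

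{\bf Claim 2.}
{\it Let $w$ be an expression for $x^+$ with $b(w)\le36$. Then $b(w)=36$ and $\|w\|\ge5612N-C$.}

{\it Proof of Claim 2.}
Clearly $w_{01}=w_{02}=0$. The strands $1$ and $3$ are linked, so $w_{03}\ne0$. Suppose that $w_{03}=2$. Since $2(9+8+1+1)>36$, some $s\in\{4,5,6\}$ never crosses the wall. On the strands $\{1,3,s\}$ we then read an element of $\langle\sigma_2^2\rangle\langle\sigma_1^2\rangle\langle\sigma_2^2\rangle$, which contradicts (b). So $w_{03}=4$, no other strand crosses the wall, and $b(w)=36$.

Keep only the strands $\{1,3,s,s'\}$. While the strand $3$ is on the right of the wall we read letters $\sigma_2^{\pm1},\sigma_3^{\pm1}$. While it is on the left we read the commuting letters $\sigma_1^{\pm1},\sigma_3^{\pm1}$. Each time it meets the wall it is in the second position. Hence, after some commutations, the word takes the form $\gamma_0a_1\gamma_1a_2\gamma_2$, where $a_1,a_2$ represent elements of $\langle\sigma_1^2\rangle$, and the $\gamma_j$ are words in $\sigma_2^{\pm1},\sigma_3^{\pm1}$ representing elements of $\langle\sigma_2^2,\sigma_3\rangle$.

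The braids $\sigma_1^2$, $\sigma_2^2$, $\sigma_3\sigma_2^2\sigma_3^{-1}$ form a basis of the free group of motions of the second point. This group meets $\langle\sigma_3\rangle$ trivially. Moreover, $\sigma_3$ centralizes the first basis element and normalizes the subgroup generated by the other two. It follows that
\[
\langle\sigma_1^2,\sigma_2^2,\sigma_3\rangle=\langle\sigma_1^2,\sigma_3\rangle*_{\langle\sigma_3\rangle}\langle\sigma_2^2,\sigma_3\rangle\,.
\]
In this amalgam, (c) is a reduced product of five factors. By the normal form theorem there are integers $m,m'$ such that, as braids,
\[
\gamma_0=D^{-N}\sigma_3^m\,,\qquad\gamma_1=\sigma_3^{-m}\beta'\sigma_3^{m'}\,,\qquad\gamma_2=\sigma_3^{-m'}D^N\,.
\]
Counting signed crossings in $\gamma_0$ and $\gamma_2$, and applying Lemma \ref{three} to $\gamma_1$, we get $w_{3s}\ge4N$ and
\[
w_{ss'}+w_{3s}\ge(|2N-m|+2N)+(|m|+|m'|-C)+(|2N-m'|+2N)\ge8N-C\,.
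\]
Therefore
\[
R=72w_{34}+8(w_{45}+w_{35})+8(w_{46}+w_{36})+(w_{56}+w_{35})+w_{36}\ge428N-C\,,
\]
and we conclude by \eqref{norm}.

Set $K=139N/2$. Let $\widetilde\zeta\in\mathcal B_{91+K}$ be obtained from $\zeta^+$ by replacing the strand $i$ by $k_i$ parallel strands, and the wall by $K$ parallel strands, with no twisting inside the bundles.

{\bf Claim 3.}
{\it $\lg(\widetilde\zeta)$ is the minimum of $\|w\|+Kb(w)$ over all expressions $w$ for $\zeta^+$.}

{\it Proof of Claim 3.}
Cabling $w$ gives an expression for $\widetilde\zeta$ of length $\|w\|+Kb(w)$. Conversely, take a geodesic for $\widetilde\zeta$, choose one strand in each bundle, and erase the others. This gives an expression $w$ for $\zeta^+$. The average of $\|w\|+Kb(w)$ over all choices is the number of crossings between distinct bundles, which is at most $\lg(\widetilde\zeta)$.

Let $\sigma$ be the last generator of $\mathcal B_{91+K}$, and set $f(n)=\lg(\sigma^n\widetilde x)-36K$. Since $k_5=k_6=1$, the braid $\sigma^n\widetilde x$ is the cable of $(\sigma_5^nx)^+$ when $n$ is even. We estimate three values of $f$ by means of Claim 3.

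First, $x=\kappa^N\alpha\beta\alpha\kappa^{-N}$, where $\kappa=\Delta^2\tau^{-1}$. In $\kappa$ the block $\{3,4,5,6\}$ turns once around the block $\{1,2\}$, so $\kappa$ has an expression of weight $2\cdot72\cdot19=2736$. We let the wall move to the far right at the beginning and come back at the end, so that $b=38$. This gives
\[
f(0)\le5472N+2K+C=5611N+C\,.
\]
Next, the word defining $\tau$ has weight $2(1296+107)=2806$, and it has weight $2804$ without its last two letters. We use these two words in $\sigma_5^{2N}x=(\tau\sigma_5^{-2})^{-N}\alpha\beta\alpha\tau^N$. The wall need only cross the strand $3$ before and after each $\alpha$, so that $b=36$. This gives
\[
f(2N)\le5610N+C\,.
\]
Finally, let $w$ be an expression for $(\sigma_5^Nx)^+$. If $b(w)\ge38$, we apply Claim 1. Otherwise we prefix $N$ crossings of weight $1$ to obtain an expression for $x^+$, and we apply Claim 2. In both cases $\|w\|+K(b(w)-36)\ge5611N-C$. Hence
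\[
f(N)\ge5611N-C\,.
\]

For $N$ large we conclude that $f(N)>f(0)-N$ and $f(2N)<f(N)$. The increments of $f$ are $\pm1$, because the defining relators have even length. So $f$ goes up somewhere in $[0,N]$ and goes down somewhere in $[N,2N]$, and there is an $n$ with $f(n-1)=f(n+1)=f(n)-1$. If $u$ is a geodesic for $\sigma^{n-1}\widetilde x$, then $\sigma u$ is geodesic and $\sigma\sigma u$ is not. Reading words backwards is a length-preserving anti-automorphism, so the reverse of $u$ is the required word. By Theorem \ref{convex}, it has the same property in every larger braid group.
\end{proof}

We now come to Theorem \ref{main}, and return to an arbitrary Artin group $A$. The \emph{name} of the letter $\sigma_s^{\pm1}$ is $s$. A \emph{$T$-word} is a word all of whose names lie in $T$. It is \emph{dihedral} if we can take $|T|\le2$. A \emph{syllable} is a maximal factor with a single name. By Theorem \ref{convex}, an element of $A_T$ has the same geodesics in $A_T$ as in $A$. We will use this without further mention, as well as the fact that multiplication by a letter changes the length by exactly $1$.

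\begin{proposition}[Mairesse, Math\'eus {\cite[Proposition 4.3]{MaiMat}}]\label{MM}
Suppose that $3\le m=m_{s,t}<\infty$, and let $h$ be a freely reduced $\{s,t\}$-word. Let $p(h)$ (resp.\ $n(h)$) be the minimum of $m$ and the greatest length of a positive (resp.\ negative) alternating factor of $h$. Then $h$ is geodesic if and only if $p(h)+n(h)\le m$. If $p(h)+n(h)<m$, then $h$ is the only geodesic for its element.
\end{proposition}

\begin{lemma}\label{dihedral}
Suppose that $g\in A_{\{s,t\}}$ has geodesics beginning with the letters $u$ and $v$.
\begin{enumerate}
\item If $u$ and $v$ have the same name, then $u=v$.
\item If not, then $m_{s,t}<\infty$, and every geodesic for $g$ has at least $m_{s,t}$ syllables.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear if $m_{s,t}\in\{2,\infty\}$. Otherwise we use Proposition \ref{MM}. Doubling the first letter of a geodesic changes neither $p$ nor $n$. So $\lg(ug)>\lg(g)$, and $v\ne u^{-1}$. In case (2), every geodesic $h$ for $g$ has $p(h)+n(h)=m_{s,t}$, and the letters of a positive and of a negative alternating factor all lie in different syllables.
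\end{proof}

A \emph{move} replaces a dihedral geodesic factor of a word by another geodesic for the same element. We write $w\equiv w'$, and call the words \emph{equivalent}, if they are connected by moves. Moves preserve lengths and send $T$-words to $T$-words. A word is \emph{reduced} if every dihedral factor of every equivalent word is geodesic. Geodesics are reduced, and so are factors of reduced words.

We say that $w$ \emph{can begin} with a letter $u$ if $w\equiv uw'$ for some $w'$. We call $w$ \emph{$T$-free} if it cannot begin with a letter whose name is in $T$. A \emph{$T$-splitting} of $w$ is an equivalence $w\equiv hr$, where $h$ is a $T$-word and $r$ is $T$-free. Splittings obviously exist. The heart of the proof is that they are unique.

\begin{proposition}\label{key}
Let $\Gamma$ be locally reducible, let $w$ be a reduced word, and let $T\subset S$. If $w\equiv h_1r_1\equiv h_2r_2$ are two $T$-splittings, then $h_1\equiv h_2$ and $r_1\equiv r_2$.
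\end{proposition}

\begin{proof}
We argue by induction on the length of $w$, for all $T$ at once. Call a word \emph{short} if it is reduced and shorter than $w$. For a short word $y$ and $X\subset S$, we write its $X$-splitting as $y\equiv h_X(y)\,\partial_Xy$. If $k$ is an $X$-word and $ky$ is short, then uniqueness gives
\begin{equation}\label{head}
h_X(ky)\equiv k\,h_X(y)\,,\qquad\partial_X(ky)\equiv\partial_Xy\,.
\end{equation}
In particular, a short word $y$ can begin with a letter whose name is in $X$ if and only if $h_X(y)$ can begin with that letter. Write $\partial_s$ for $\partial_{\{s\}}$. It follows that if $hr$ is short, $h$ is an $X$-word, $r$ is $X$-free and $s\in X$, then
\begin{equation}\label{local}
\partial_s(hr)\equiv(\partial_sh)\,r\,.
\end{equation}
We say that a short word $y$ \emph{admits} a sequence of names $s_1s_2\cdots s_k$ if the words $y$, $\partial_{s_1}y$, $\partial_{s_2}\partial_{s_1}y,\dots,\partial_{s_k}\cdots\partial_{s_1}y$ have strictly decreasing lengths.

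{\bf Claim 1.}
{\it If a short word $y$ admits two distinct names $s$ and $t$, then $m_{s,t}<\infty$ and $y$ admits $\Pi(s,t:m_{s,t})$. If moreover $m_{s,t}=2$, then $\partial_s\partial_ty\equiv\partial_t\partial_sy$.}

{\it Proof of Claim 1.}
By \eqref{local} we may replace $y$ by the dihedral geodesic $h=h_{\{s,t\}}(y)$. Apply $\partial_s,\partial_t,\partial_s,\dots$ in turn to $h$. Each step removes a nonempty piece until nothing is left, and the pieces are the syllables of a geodesic equivalent to $h$. By Lemma \ref{dihedral} there are at least $m_{s,t}$ of them. If $m_{s,t}=2$, then $\partial_s\partial_th$ and $\partial_t\partial_sh$ are both empty.

{\bf Claim 2.}
{\it Let $q,s,t$ be distinct names spanning a connected subgraph of $\Gamma$, with $m_{s,q}$ and $m_{t,q}$ finite. Then no short word admits both $\Pi(s,q:m_{s,q}-1)$ and $\Pi(t,q:m_{t,q}-1)$.}

{\it Proof of Claim 2.}
Suppose that $y_0$ admits both. By Claim 1, $m_{s,t}$ is finite. We will use Claim 1 repeatedly to produce an infinite sequence of shorter and shorter words.

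Assume first that the three labels are at least $3$. Then $y_0$ admits $sq$ and $t$. So it admits $sts$, and $\partial_sy_0$ admits $ts$ and $q$. This is the same situation with the names permuted, and we can continue for ever.

Otherwise, we may rename $q,s,t$ as $a,b,c$, in some order, so that $m_{a,c}=2$ and $3\le m_{a,b}\le m_{b,c}$. Since $\Gamma$ is locally reducible, $m_{a,b}\ge4$ or $m_{b,c}\ge6$. Consider the following properties of a short word $y$.
\begin{itemize}
\item[(i)] $y$ admits $a$ and $cbcb$.
\item[(ii)] $y$ admits $a$ and $bcb$.
\item[(iii)] $y$ admits $ab$ and $cb$.
\item[(iv)] $y$ admits $\Pi(b,a:m_{a,b}-1)$ and $\Pi(b,c:m_{b,c}-1)$.
\end{itemize}
If $y$ satisfies (i), then it admits $ca$, so $\partial_cy$ satisfies (ii). If $y$ satisfies (ii), then it admits $bab$, so $\partial_by$ satisfies (iii). Suppose that $y$ satisfies (iii). Then it admits $ac$, so $\partial_ay$ admits $b$ and $c$, hence $\Pi(c,b:m_{b,c})$. Similarly, $\partial_cy$ admits $\Pi(a,b:m_{a,b})$. So $\partial_c\partial_ay\equiv\partial_a\partial_cy$ satisfies (iv). Finally, if $y$ satisfies (iv), then $\partial_by$ satisfies (iii) when $m_{a,b}\ge4$, and (i) when $m_{b,c}\ge6$. The length drops at each step, so no short word has any of these properties.

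But $y_0$ satisfies (iii) if $q=b$, and (ii) if $q=c$. If $q=a$, then $y_0$ admits $\Pi(b,a:m_{a,b}-1)$ and $c$, so it satisfies (iv) by Claim 1. This is a contradiction.

Let $uw_1$ and $vw_2$ be two words equivalent to $w$, where $u,v$ are letters with names $s,t$. Call these words \emph{close} if there are $\{s,t\}$-words $k_1,k_2$ and a word $r$ such that
\[
w_1\equiv k_1r\,,\qquad w_2\equiv k_2r\,,\qquad uk_1\equiv vk_2\,.
\]
This condition depends on $w_1$ and $w_2$ only up to equivalence.

{\bf Claim 3.}
{\it Any two words equivalent to $w$ are close.}

{\it Proof of Claim 3.}
Suppose that $uw_1$ and $vw_2$ differ by at most one move. If $s\ne t$, the move replaces a prefix which is an $\{s,t\}$-word, and the words are close. If $s=t$, then $u=v$ by Lemma \ref{dihedral}, hence $w_1\equiv w_2$, and we take $k_1,k_2$ empty.

It remains to prove transitivity. Suppose that $uw_1$ and $vw_2$ are both close to $zw_0$, where the letter $z$ has name $q$. Set $X=\{q,s,t\}$, $g_i=h_X(w_i)$ and $r=\partial_Xw_0$. By \eqref{head},
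\[
w_i\equiv g_ir\quad(i=0,1,2)\,,\qquad ug_1\equiv zg_0\equiv vg_2\,.
\]
If $|X|\le2$, then $ug_1r$ and $vg_2r$ differ by at most one move, and we are done. So assume that $|X|=3$.

Suppose that $\Gamma_X$ is connected, and set $h=h_{\{q,s\}}(w_0)$. Since $zw_0$ is close to $uw_1$, the dihedral geodesic $zh$ can begin with $u$. By Lemma \ref{dihedral}, $m_{s,q}$ is finite, and each word equivalent to $zh$ has at least $m_{s,q}$ syllables. Apply $\partial_q,\partial_s,\partial_q,\dots$ in turn to $h$. The letter $z$ together with the first piece, which may be empty, forms a single syllable. So $\partial_qh$ admits $\Pi(s,q:m_{s,q}-1)$, and by \eqref{local} so does $\partial_qw_0$. In the same way, $\partial_qw_0$ admits $\Pi(t,q:m_{t,q}-1)$. This contradicts Claim 2.

So $\Gamma_X$ has an isolated vertex $e$. For an $X$-word $g$, let $g'$ be obtained by deleting the letters of name $e$, and let $g''$ be obtained by deleting all the other letters. Then $g\equiv g'g''$. A move on $g$ preserves $g''$, and it preserves $g'$ up to equivalence. If $e=q$, then $ug_1'\equiv vg_2'$ and $g_1''=g_2''$, so the equivalences $w_i\equiv g_i'(g_1''r)$ show that the two words are close. If $e=s$, then $ug_1''=g_2''$ and $g_1'\equiv vg_2'$. Setting $r'=g_2'g_1''r$, we get $w_1\equiv vr'$, $w_2\equiv ur'$ and $uv\equiv vu$, as required. The case $e=t$ is symmetric.

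We return to the two splittings of $w$. If one of $h_1,h_2$ is empty, then $w$ is $T$-free, and both are empty. Otherwise write $h_1=ul_1$ and $h_2=vl_2$, where $u,v$ are letters. Claim 3 gives $T$-words $k_1,k_2$ and a word $r$ with $l_ir_i\equiv k_ir$ and $uk_1\equiv vk_2$. By \eqref{head}, $r_i\equiv\partial_Tr$ and $l_i\equiv k_ih_T(r)$. Hence $r_1\equiv r_2$ and $h_1\equiv h_2$.
\end{proof}

When $\Gamma$ is locally reducible, the notations $h_T$ and $\partial_T$, formula \eqref{head}, and Claims 1 and 2 of this proof are now valid for all reduced words.

\begin{lemma}\label{extend}
Let $\Gamma$ be locally reducible.
\begin{enumerate}
\item If $w$ is reduced and cannot begin with the letter $u^{-1}$, then $uw$ is reduced.
\item If $|T|\le2$, $h$ is a geodesic $T$-word, and $r$ is reduced and $T$-free, then $hr$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $uw$ \emph{admissible} if it satisfies the hypothesis of (1). Let $w$ be reduced, and let $T$ contain the name of $u$, with $|T|\le2$. By \eqref{head}, $uw$ is admissible if and only if $h_T(w)$ cannot begin with $u^{-1}$, that is, if and only if $u\,h_T(w)$ is geodesic. This has two consequences. First, every dihedral factor of an admissible word is geodesic. Second, if (1) holds whenever $uw$ has length at most $n$, then (2) holds whenever $hr$ has length at most $n$, as we see by adding the letters of $h$ one at a time.

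We prove (1) by induction on the length. By the first consequence, it suffices to show that a move takes an admissible word $uw$ to an admissible word. This is clear if the move takes place inside $w$. Otherwise $w=ky$, and the move replaces $uk$ by $vl$, where $v$ is a letter and both are $T$-words with $|T|\le2$. Let $y\equiv hr$ be the $T$-splitting of $y$. Then $ukh$ is geodesic, hence so is $vlh$. By induction, (2) applies to $(lh)r$. So $ly$ is reduced and $h_T(ly)\equiv lh$, and therefore $vly$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Gamma$ is locally reducible. Let $\mathcal R$ be the set of equivalence classes $[w]$ of reduced words, and let $\mathcal R^T$ be the subset of $T$-free classes. Let $|T|\le2$. By Proposition \ref{key} and Lemma \ref{extend}, there is a bijection $A_T\times\mathcal R^T\to\mathcal R$ which sends $(g,[r])$ to $[hr]$, where $h$ is any geodesic for $g$. Left multiplication on the first factor defines an action of $A_T$ on $\mathcal R$, in which a letter $u$ acts by
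\begin{equation}\label{action}
u\cdot[w]=\begin{cases}[w']&\text{if }w\equiv u^{-1}w'\,,\\ [uw]&\text{if $w$ cannot begin with }u^{-1}\,.\end{cases}
\end{equation}
This formula does not involve $T$, and each defining relation of $A$ has only two names. So \eqref{action} defines an action of $A$.

If a reduced word $w$ represents $g$, then $g$ sends the class of the empty word to $[w]$. Hence all the reduced expressions for $g$ are equivalent. They include the geodesics for $g$, so they are exactly the geodesics. Thus $\mathcal R$ is identified with $A$, and \eqref{action} with left multiplication.

Now let $T$ be any subset of $S$. By \eqref{head} and \eqref{action}, the class $[\partial_Tw]$ is unchanged by the action of $A_T$. So it takes a constant value $[r]$ on each coset $A_Tg$. Let $g_0\in A_Tg$ be the element represented by $r$. For $\alpha\in A_T$, the element $\alpha g_0$ has a geodesic of the form $hr$, and $h$ necessarily represents $\alpha$. Therefore $\lg(\alpha g_0)=\lg(\alpha)+\lg(g_0)$, and $A_T$ is gated.

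Conversely, suppose that $X=\{a,b,c\}$ spans a subgraph of type $\mathbb A_3$, $\mathbb B_3$ or $\mathbb H_3$, with $m_{a,c}=2$. Set $T=\{a,c\}$. We show that $A_T$ is not gated.

We use the following facts from \cite{BriSai}, where ``divides'' means ``is a left divisor of''. The positive monoid of $\Gamma_X$ embeds in $A_X$. If two generators $\sigma_s,\sigma_t$ divide a positive element, then so does $\Pi(\sigma_s,\sigma_t:m_{s,t})$. The fundamental element $\Delta$ of $A_X$ is divisible by every generator of $A_X$ and by the square of none, and conjugation by $\Delta$ permutes these generators.

Set $\kappa=\sigma_b^{-1}\Delta$ and $p=\sigma_b\sigma_a\sigma_c\kappa$. The element $p$ is positive, of length $\ell=\lg(\Delta)+2$. Suppose that $\sigma_a$ divides $p$. Then $\sigma_b\sigma_a\sigma_b$ divides $p$, so $\sigma_b$ divides $\sigma_c\kappa$. Hence $\sigma_c\sigma_b$ divides $\sigma_c\kappa$, and $\sigma_b^2$ divides $\Delta$, which is false. So $\sigma_a^{-1}p$ is not positive. Its exponent sum is $\ell-1$, hence its length is $\ell+1$. The same holds for $\sigma_c^{-1}p$, and the positive elements $\sigma_ap$ and $\sigma_cp$ also have length $\ell+1$.

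Suppose that $A_T$ is gated, and write $p=\alpha g_0$ as in the definition. If $\alpha\ne1$, then removing the first letter of a geodesic for $\alpha$ shortens $p$, and we have just excluded this. So $g_0=p$, and $\lg(\sigma_a^{-1}\sigma_c^{-1}p)=\ell+2$. However,
\[
\sigma_a^{-1}\sigma_c^{-1}p=(\sigma_a^{-1}\sigma_c^{-1}\Delta)\cdot(\Delta^{-1}\sigma_b\sigma_a\sigma_c\sigma_b^{-1}\Delta)
\]
has length at most $(\lg(\Delta)-2)+4=\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g$ lie on a geodesic path from $x$ to $y$, and choose $\alpha,\beta\in A_T$ within $r$ of $x,y$ respectively. Then
\[
d(\alpha,g)+d(g,\beta)\le d(x,y)+2r\le d(\alpha,\beta)+4r\,,
\]
so $d(g,A_T)\le2r$ by \eqref{detour}. For any $g\in A$, the subgroup $gA_Tg^{-1}$ is at Hausdorff distance at most $\lg(g)$ from the translate $gA_T$. This proves (1).

By the proof of Theorem \ref{main}, the elements whose geodesics are $T$-free have growth series $G_S/G_T$. By inclusion and exclusion, $\sum_{T\subset S}(-1)^{|T|}G_S/G_T$ is the growth series of the set of elements whose geodesics admit every name in $S$. Suppose that such a geodesic $y$ exists. We use Claims 1 and 2 in the proof of Proposition \ref{key}. By Claim 1, all the labels are finite, and $\partial_qy$ admits $\Pi(s,q:m_{s,q}-1)$ for all $s\ne q$. By Claim 2, every component of $\Gamma$ then has at most two vertices. So $W$ is finite. This proves the formula in (2).

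If $W$ is finite, then $A$ is a direct product of standard parabolic subgroups of rank at most two, and $G_S$ is the product of their growth series, which are rational by \cite{MaiMat}. If $W$ is infinite, then $G_S$ is rational by the formula and induction on $|S|$.
\end{proof}

\begin{thebibliography}{99}

\small

\bibitem{AleMam}
{\bf I. Alekseev, G. Mamedov.}
{\it On minimal crossing number braid diagrams and homogeneous braids.}
arXiv:1905.03210.

\bibitem{AntPar}
{\bf Y. Antol\'in, L. Paris.}
{\it Transverse properties of parabolic subgroups of Garside groups.}
arXiv:1902.10207.

\bibitem{Birman}
{\bf J.\,S. Birman.}
{\it Braids, links, and mapping class groups.}
Ann. of Math. Stud. 82, Princeton Univ. Press, 1974.

\bibitem{BCHMR}
{\bf R. Blasco-Garc\'ia, M. Cumplido, D.\,F. Holt, R. Morris-Wright, S. Rees.}
{\it Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams.}
arXiv:2412.12195.

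\bibitem{BCM}
{\bf R. Blasco-Garc\'ia, M. Cumplido, R. Morris-Wright.}
{\it The word problem is solvable for 3-free Artin groups.}
arXiv:2204.03523.

\bibitem{BluPar}
{\bf M.\,A. Blufstein, L. Paris.}
{\it Parabolic subgroups inside parabolic subgroups of Artin groups.}
arXiv:2204.05142.

\bibitem{Bourb}
{\bf N. Bourbaki.}
{\it Groupes et alg\`ebres de Lie, Chapitres IV--VI.}
Hermann, Paris, 1968.

\bibitem{BriSai}
{\bf E. Brieskorn, K. Saito.}
{\it Artin-Gruppen und Coxeter-Gruppen.}
Invent. Math. {\bf 17} (1972), 245--271.

\bibitem{Charn}
{\bf R. Charney.}
{\it The Tits conjecture for locally reducible Artin groups.}
Internat. J. Algebra Comput. {\bf 10} (2000), 783--797.

\bibitem{ChaPar}
{\bf R. Charney, L. Paris.}
{\it Convexity of parabolic subgroups in Artin groups.}
Bull. Lond. Math. Soc. {\bf 46} (2014), 1248--1255.

\bibitem{CHR}
{\bf L. Ciobanu, D.\,F. Holt, S. Rees.}
{\it Rapid decay and Baum--Connes for large type Artin groups.}
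arXiv:1203.1198.

\bibitem{DGM}
{\bf F. Digne, E. Godelle, J. Michel.}
{\it Retraction to a parabolic subgroup and applications.}
arXiv:2407.07459.

\bibitem{DreSch}
{\bf A.\,W.\,M. Dress, R. Scharlau.}
{\it Gated sets in metric spaces.}
Aequationes Math. {\bf 34} (1987), 112--120.

\bibitem{Gars}
{\bf F.\,A. Garside.}
{\it The braid group and other groups.}
Quart. J. Math. Oxford (2) {\bf 20} (1969), 235--254.

\bibitem{HolRee}
{\bf D.\,F. Holt, S. Rees.}
{\it Artin groups of large type are shortlex automatic with regular geodesics.}
Proc. Lond. Math. Soc. {\bf 104} (2012), 486--512.

\bibitem{Kirby}
{\bf R. Kirby (ed.).}
{\it Problems in low-dimensional topology.}
Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997.

\bibitem{Lek}
{\bf H. van der Lek.}
{\it The homotopy type of complex hyperplane complements.}
Thesis, Nijmegen, 1983.

\bibitem{MaiMat}
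{\bf J. Mairesse, F. Math\'eus.}
{\it Growth series for Artin groups of dihedral type.}
Internat. J. Algebra Comput. {\bf 16} (2006), 1087--1107.

\bibitem{OpenAI}
{\bf OpenAI.}
{\it Parabolic intersections in Artin groups.}
Preprint, 2026, {\tt github.com/openai/math}.

\bibitem{PatRaz}
{\bf M.\,S. Paterson, A.\,A. Razborov.}
{\it The set of minimal braids is co-NP-complete.}
J. Algorithms {\bf 12} (1991), 393--408.

\bibitem{Vern}
{\bf A. Vernitski.}
{\it There are hard braids.}
arXiv:2611.27472.

\end{thebibliography}
\end{document}
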